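\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RN}{\mathbb{R}^d}
\newcommand{\ot}{\Omega_T}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ioT}{\int_{\Omega_T}}
\newcommand{\pt}{\partial_t}
\newcommand{\vp}{\varphi}
\newcommand{\mdiv}{\operatorname{div}}

\title[Global existence for two cell populations]{A short proof of global existence for a model of two cell populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Price and Xu on the existence of weak solutions to a degenerate cross-diffusion system for two cell populations with equal mobilities. We discretize time. At each step the total density is found by minimizing a convex functional, and the Hahn--Banach theorem divides this density and its flux between the two populations. The proof uses no artificial viscosity, no fixed point theorem and no theory of parabolic equations. No Sobolev regularity is required of the initial data.
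\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded Lipschitz domain $\Omega\subset\RN$ with outward unit normal $\mathbf n$. The problem studied here is
\begin{align}
\pt u_1-\mu\mdiv(u_1\nabla w^\gamma)&=R_1 &&\text{in }\ot=\Omega\times(0,T),\label{e1}\\
\pt u_2-\nu\mdiv(u_2\nabla w^\gamma)&=R_2 &&\text{in }\ot,\label{e2}\\
u_1\nabla w^\gamma\cdot\mathbf n=u_2\nabla w^\gamma\cdot\mathbf n&=0 &&\text{on }\partial\Omega\times(0,T),\label{e3}\\
(u_1,u_2)|_{t=0}&=(u_1^{(0)},u_2^{(0)}) &&\text{on }\Omega,\label{e4}
\end{align}
in which
\[
w=u_1+u_2,\qquad R_i=R_i(u_1,u_2)=u_1F_i(w)+u_2G_i(w),\quad i=1,2.
\]
Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] $F_1,F_2,G_1,G_2$ are continuous. For some $w_p>0$, all four are non-negative on $[0,w_p)$, while $F_1+F_2\le0$ and $G_1+G_2\le 0$ on $[w_p,\infty)$.
\item[(H2)] $\mu,\nu>0$ and $\gamma\ge1$.
\item[(H3)] $u_1^{(0)},u_2^{(0)}$ are measurable and non-negative, and $u_1^{(0)}+u_2^{(0)}\le w_p$.
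\end{enumerate}
The unknowns are the densities of two kinds of cells in a growing tissue. Each kind is pushed by the common pressure $w^\gamma$ according to Darcy's law, with mobility $\mu$ or $\nu$, and growth stops when the total density reaches $w_p$. See \cite{GPS,PX} for the background.

Our aim is a simpler proof of the existence theorem of Price and Xu \cite{PX}. Write $V=W^{1,2}(\Omega)$, and let $\langle\cdot,\cdot\rangle$ be the pairing between $V^*$ and $V$, which extends the inner product of $L^2(\Omega)$.

\begin{definition}
A pair $(u_1,u_2)$ is a weak solution of \eqref{e1}--\eqref{e4} when it has these two properties:
\begin{enumerate}
\item[(D1)] $u_1,u_2$ are non-negative and bounded, $\pt u_1,\pt u_2\in L^2(0,T;V^*)$, and $w^{\frac{\gamma+1}{2}}\in L^2(0,T;V)$;
\item[(D2)] with $(\mu_1,\mu_2)=(\mu,\nu)$, for $i=1,2$ and every smooth $\vp$ on $\overline{\ot}$,
\[
\ioT\big(-u_i\pt\vp+\mu_iu_i\nabla w^\gamma\cdot\nabla\vp-R_i\vp\big)\,dxdt=\io u_i^{(0)}\vp(x,0)\,dx-\langle u_i(T),\vp(T)\rangle .
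\]
\end{enumerate}
\end{definition}

This is the definition of \cite{PX}, with the mobilities written out in (D2). All terms are meaningful, because (D1) gives $u_i\in C([0,T];V^*)$ and $w^\gamma\in L^2(0,T;V)$.

\begin{theorem}\label{main}
Suppose that \textup{(H1)--(H3)} hold and $\mu=\nu$. Then \eqref{e1}--\eqref{e4} has a weak solution, and this solution satisfies $w\le w_p$.
\end{theorem}

The statement in \cite{PX} assumes in addition that $\gamma>1$ and $u_1^{(0)},u_2^{(0)}\in V$.

To see where the difficulty lies, let $\mu=\nu$ and put
\begin{equation}\label{Phi}
\Phi(s)=\kappa|s|^\gamma s,\qquad \kappa=\frac{\mu\gamma}{\gamma+1},\qquad q=\Phi(w),\qquad u_i=\eta_iw .
\end{equation}
Formally, the system and the sum of its two equations become
\[
\pt(\eta_iw)-\mdiv(\eta_i\nabla q)=R_i,\qquad \pt w-\Delta q=R_1+R_2 .
\]
The total density diffuses, but the fractions $\eta_i$ are only transported, by a rough vector field. An existence proof therefore has two tasks. It must construct approximate solutions despite the rough transport. It must also show that $\nabla q$ converges strongly, since the fractions are only known to converge weakly.

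The second task has been simplified several times. Gwiazda, Perthame and \'Swierczewska-Gwiazda \cite{GPS} used an Aronson--B\'enilan estimate. Price and Xu \cite{PX} avoided it by working with $w^{\gamma+1}$ and the fractions, and their method was extended in \cite{LX,D}. Jacobs \cite{J} treated very general pressure laws in $\RN$, without Sobolev regularity of the data, by comparing the energy dissipation of the approximations with that of the limit.

The first task has remained laborious. In \cite{PX,LX} one adds viscosity, truncates the coefficients, solves linear parabolic problems, applies a fixed point theorem, removes the truncation, and finally removes the viscosity. The solutions of \cite{D,J} also come from vanishing viscosity, while those of \cite{DDMS,ES} are limits of solutions of another nonlinear system, based on Brinkman's law. The construction closest to ours is the implicit Euler scheme of Hauser, Murakawa and Schmidtchen \cite{HMS}. There each time step is solved by elliptic regularization and Schaefer's fixed point theorem, and the regularization is removed afterwards.

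Our observation is that the transport step needs none of this. If the reaction is taken from the previous time level, the equation for $w$ decouples and is a convex minimization problem. Once it is solved, a one-line inequality and the Hahn--Banach theorem produce fractions which solve the equations for the two populations exactly (Lemma \ref{split}). These fractions lie in $[0,1]$ and are defined even where $w=0$, so we never divide by $w$ or make it positive. The time step is the only parameter. Besides a pointwise bound we need one a priori estimate, and we use neither the Aubin--Lions lemma nor a chain rule in time.

The other ideas are borrowed. Reaction was split from diffusion for this system, in one dimension, in \cite{CFSS}. The use of monotonicity and convexity in backward Euler schemes follows Alt and Luckhaus \cite{AL}. Lemma \ref{est} is a form of the logarithmic estimate of \cite{PX}, and Lemma \ref{grad} is the argument of \cite{J}, reduced to two convexity inequalities. Proving the existence of a constrained flow by duality is classical in network theory \cite{G,N,S}, though we have not seen it applied to this system. Like the works above, we need $\mu=\nu$. For different mobilities in one dimension with linear pressure, see \cite{E}.

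Section 2 constructs the approximate solutions. Section 3 passes to the limit and closes with the extension to $\Omega=\RN$.

\section{The approximate problems}

We first record two textbook results; see \cite[Theorem 1.1]{B} and \cite[Chapter 4]{EG}.

\begin{lemma}[Hahn--Banach]\label{HB}
Let $P$ be a sublinear functional on a real vector space $X$. A linear functional $\ell$ that is defined on a subspace and satisfies $\ell\le P$ there has a linear extension to $X$ with $\ell\le P$.
\end{lemma}

\begin{lemma}\label{sob}
\textup{(i)} The embeddings $V\subset L^2(\Omega)\subset V^*$ are compact, and $\|\nabla v\|_{L^2}+\|v\|_{L^1}$ is an equivalent norm on $V$.

\textup{(ii)} If $v\in V$, then $v^+\in V$ and $\nabla v^+=\mathbf 1_{\{v>0\}}\nabla v$. If $v$ takes values in a compact interval $I$ and $f\in C^1(I)$, then $f(v)\in V$ and $\nabla f(v)=f'(v)\nabla v$.
\end{lemma}

From now on (H1)--(H3) hold, $\mu=\nu$, and $\Phi$ is given by \eqref{Phi}. By (H1) and continuity, $F_1,F_2,G_1,G_2$ all vanish at $w_p$. Since we seek a solution with $w\le w_p$, we may redefine them to be $0$ on $[w_p,\infty)$. They remain continuous, and there is a constant $M$ such that, for all $u_1,u_2\ge0$,
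\begin{equation}\label{R}
R_1,R_2\ge0,\qquad R_1+R_2\le M,\qquad R_1=R_2=0\ \text{ if }u_1+u_2\ge w_p .
\end{equation}

Let $N$ be a positive integer, $h=T/N$, $u_i^0=u_i^{(0)}$ and $w^0=u_1^0+u_2^0$. The approximate problem is to find, for $k=1,\dots,N$, functions $w^k,\eta_1^k,\eta_2^k$ such that
\begin{equation}\label{scheme}
\io\frac{u_i^k-u_i^{k-1}}{h}\,\vp\,dx+\io\eta_i^k\nabla q^k\cdot\nabla\vp\,dx=\io r_i^k\vp\,dx\qquad\text{for all }\vp\in V,\ i=1,2,
\end{equation}
where $u_i^k=\eta_i^kw^k$, $q^k=\Phi(w^k)$ and $r_i^k=R_i(u_1^{k-1},u_2^{k-1})$.

\begin{theorem}\label{approx}
Problem \eqref{scheme} has a solution with
\begin{equation}\label{bounds}
q^k\in V,\qquad 0\le w^k\le w_p+Mh,\qquad \eta_1^k,\eta_2^k\ge0,\qquad \eta_1^k+\eta_2^k=1 .
\end{equation}
\end{theorem}

The first of the next two lemmas finds the total density, and the second divides it.

\begin{lemma}\label{total}
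Let $g$ be measurable with $0\le g\le K$. There is a function $w$ with $0\le w\le K$ and $q=\Phi(w)\in V$ such that
\[
\io(w\vp+h\nabla q\cdot\nabla\vp)\,dx=\io g\vp\,dx\qquad\text{for all }\vp\in V.
\]
\end{lemma}

\begin{proof}
The function $B(s)=\int_0^s\Phi^{-1}(\sigma)\,d\sigma$ is a positive multiple of $|s|^{\frac{\gamma+2}{\gamma+1}}$, and the exponent lies in $(1,2)$. Hence
\[
v\mapsto\io\Big(\frac h2|\nabla v|^2+B(v)-gv\Big)dx
\]
is convex and continuous on $V$. It is coercive by Lemma \ref{sob}(i), since $B(v)-gv\ge|v|-c$ for some constant $c$. Let $q$ be a minimizer and $w=\Phi^{-1}(q)$. The stated identity is the Euler--Lagrange equation. For $\vp=(q-\Phi(K))^+$ it gives $\io(w-g)\vp\,dx\le0$. The integrand is positive on $\{w>K\}$ and zero elsewhere, so $w\le K$. In the same way, $\vp=\min\{q,0\}$ gives $w\ge0$.
\end{proof}

\begin{lemma}\label{split}
Let $L\vp=a\vp+b\cdot\nabla\vp$ with $a\in L^2(\Omega)$ and $b\in L^2(\Omega)^d$. Suppose that $g_1,g_2\in L^2(\Omega)$ are non-negative and
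\[
\io L\vp\,dx=\io(g_1+g_2)\vp\,dx\qquad\text{for all }\vp\in V.
\]
Then there are measurable $\eta_1,\eta_2\ge0$ with $\eta_1+\eta_2=1$ such that
\[
\io\eta_i\,L\vp\,dx=\io g_i\vp\,dx\qquad\text{for all }\vp\in V,\ i=1,2.
\]
\end{lemma}

\begin{proof}
For every $\vp\in V$, the hypothesis and Lemma \ref{sob}(ii) give
\begin{equation}\label{key}
\io g_1\vp\,dx\le\io(g_1+g_2)\vp^+dx=\io L(\vp^+)\,dx=\int_{\{\vp>0\}}L\vp\,dx\le\io(L\vp)^+dx .
\end{equation}
Applied to $\pm\vp$, this shows that $\io g_1\vp\,dx=0$ whenever $L\vp=0$. Thus $\ell(L\vp)=\io g_1\vp\,dx$ defines a linear functional on the subspace $L(V)$ of $L^1(\Omega)$. By \eqref{key} it is dominated by the sublinear functional $P(f)=\io f^+dx$. Extend it to $L^1(\Omega)$ by Lemma \ref{HB}. Then $|\ell(f)|\le\|f\|_{L^1}$, so $\ell(f)=\io\eta_1f\,dx$ for some $\eta_1\in L^\infty(\Omega)$. Taking $f=\pm\mathbf 1_S$ in $\ell(f)\le P(f)$, for all measurable $S\subset\Omega$, we find $0\le\eta_1\le1$. Set $\eta_2=1-\eta_1$.
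\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Suppose that $u_1^{k-1},u_2^{k-1}\ge0$ are known and have sum at most $K=w_p+Mh$, as is the case for $k=1$. Put $g_i=u_i^{k-1}+hr_i^k\ge0$. By \eqref{R}, we have $g_1+g_2\le K$ where $w^{k-1}\le w_p$, and $g_1+g_2=w^{k-1}\le K$ elsewhere. Lemma \ref{total} with $g=g_1+g_2$ provides $w^k$. Lemma \ref{split} with $a=w^k$ and $b=h\nabla q^k$ then provides $\eta_1^k,\eta_2^k$, and its conclusion is \eqref{scheme} multiplied by $h$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We let $h=T/N\to0$, and $c$ denotes constants independent of $h$. Let $u_{i,h},w_h,q_h,\eta_{i,h},r_{i,h}$ be the step functions equal to $u_i^k,w^k,q^k,\eta_i^k,r_i^k$ for $t\in((k-1)h,kh]$. The first two are also defined for $k=0$. By \eqref{R} and \eqref{bounds}, all five are non-negative and bounded by $c$. Put
\[
A_{i,h}(t)=\frac{u_{i,h}(t)-u_{i,h}(t-h)}{h},\qquad A_h=A_{1,h}+A_{2,h},\qquad r_h=r_{1,h}+r_{2,h}.
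\]
For $\vp\in V$, the equations \eqref{scheme} and their sum read
\begin{align}
\langle A_{i,h},\vp\rangle&=\io(r_{i,h}\vp-\eta_{i,h}\nabla q_h\cdot\nabla\vp)\,dx,\label{Ai}\\
\langle A_h,\vp\rangle&=\io(r_h\vp-\nabla q_h\cdot\nabla\vp)\,dx.\label{A}
\end{align}
Recall that a convex $C^1$ function $H$ satisfies
\begin{equation}\label{cvx}
H'(a)(b-a)\le H(b)-H(a)\le H'(b)(b-a).
\end{equation}

\begin{lemma}\label{est}
The sequences $\sqrt{q_h+h}$ and $q_h$ are bounded in $L^2(0,T;V)$.
\end{lemma}

\begin{proof}
The function $H(s)=\int_0^s\ln(\Phi(\sigma)+h)\,d\sigma$ is convex. Since $\ln\Phi$ is integrable near $0$, we have $|H|\le c$ on $[0,w_p+MT]$. Take $\vp=\ln(q_h+h)=H'(w_h)$ in \eqref{A} and use the second inequality in \eqref{cvx}:
\[
\io\frac{H(w_h(t))-H(w_h(t-h))}{h}\,dx+\io\frac{|\nabla q_h|^2}{q_h+h}\,dx\le\io r_h\ln(q_h+h)\,dx\le c .
\]
The last bound holds because $0\le r_h\le M$ and $q_h+h\le c$. On integrating over $(0,T)$, the first term telescopes to $\io(H(w^N)-H(w^0))\,dx\ge-c$. Hence $\ioT|\nabla q_h|^2/(q_h+h)\,dxdt\le c$, which gives both claims.
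\end{proof}

By Lemma \ref{est} and \eqref{Ai}, $A_{i,h}$ is bounded in $L^2(0,T;V^*)$. We pass to a subsequence along which
\[
\eta_{i,h}\rightharpoonup\eta_i\ \text{ weak$^*$ in }L^\infty(\ot),\qquad A_{i,h}\rightharpoonup A_i\ \text{ weakly in }L^2(0,T;V^*).
\]
Then $\eta_i\ge0$ and $\eta_1+\eta_2=1$. Our candidate solution is
\begin{equation}\label{u}
u_i(t)=u_i^{(0)}+\int_0^tA_i(s)\,ds\in V^*,\qquad 0\le t\le T.
\end{equation}

\begin{lemma}\label{dens}
Along a further subsequence, $w_h$ converges a.e.\ in $\ot$ to a function $w$ with $0\le w\le w_p$. Moreover, $u_{i,h}\rightharpoonup u_i=\eta_iw$ weak$^*$ in $L^\infty(\ot)$, and so $w=u_1+u_2$.
\end{lemma}

\begin{proof}
For $t\in((k-1)h,kh]$ we have $u_{i,h}(t)=u_i^{(0)}+\int_0^{kh}A_{i,h}\,ds$, and $\|\int_t^{kh}A_{i,h}\,ds\|_{V^*}\le c\sqrt h$. Hence $u_{i,h}(t)\rightharpoonup u_i(t)$ weakly in $V^*$ for each $t$. The convergence is strong, because $u_{i,h}(t)$ is bounded in $L^2(\Omega)$, which embeds compactly in $V^*$. By dominated convergence, $u_{i,h}\to u_i$ in $L^2(0,T;V^*)$.

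Now $|a-b|^{\gamma+1}\le|a^{\gamma+1}-b^{\gamma+1}|$ for $a,b\ge0$. Together with Lemma \ref{est}, this yields
\begin{equation}\label{cauchy}
\kappa\ioT|w_h-w_{h'}|^{\gamma+2}dxdt\le\ioT(w_h-w_{h'})(q_h-q_{h'})\,dxdt\le c\,\|w_h-w_{h'}\|_{L^2(0,T;V^*)},
\end{equation}
and the right side tends to $0$ as $h,h'\to0$. So a subsequence of $w_h$ converges a.e.\ to some $w$, and $0\le w\le w_p$ by \eqref{bounds}. Finally, $u_{i,h}=\eta_{i,h}w_h\rightharpoonup\eta_iw$ weak$^*$, which identifies $u_i$.
\end{proof}

Put $q=\Phi(w)$. Lemmas \ref{est} and \ref{dens} give
\begin{equation}\label{q}
q_h\to q\ \text{ strongly in }L^2(\ot)\text{ and weakly in }L^2(0,T;V),\qquad\sqrt q\in L^2(0,T;V).
\end{equation}
Since $F_i(w_h)$ and $G_i(w_h)$ converge boundedly a.e., $R_i(u_{1,h},u_{2,h})$ converges weak$^*$ to $R_i=R_i(u_1,u_2)$. A shift by $h$ in time does not change this limit, as one sees by moving the shift onto a continuous, compactly supported test function. Therefore
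\begin{equation}\label{r}
r_{i,h}\rightharpoonup R_i\ \text{ weak$^*$ in }L^\infty(\ot).
\end{equation}
With $A=A_1+A_2$ and $R=R_1+R_2$, the limit of the linear equation \eqref{A} is
\begin{equation}\label{Alim}
\langle A,\vp\rangle=\io(R\vp-\nabla q\cdot\nabla\vp)\,dx\qquad\text{for a.e.\ $t$ and all }\vp\in V.
\end{equation}

\begin{lemma}\label{grad}
For each $\tau\in(0,T/2)$, $\nabla q_h\to\nabla q$ strongly in $L^2(\Omega\times(\tau,T-\tau))$.
\end{lemma}

\begin{proof}
Let $\Psi(s)=\int_0^s\Phi(\sigma)\,d\sigma$, and set $E_h(t)=\io\Psi(w_h(t))\,dx$ and $E(t)=\io\Psi(w(t))\,dx$. By Lemma \ref{dens}, $E_h\to E$ in $L^1(0,T)$. Apply the second inequality in \eqref{cvx} to the approximations, and apply the first to the limit, using \eqref{u}. For a.e.\ $t\in(0,T-h)$ we get
\[
\frac{E_h(t)-E_h(t-h)}{h}\le\langle A_h(t),q_h(t)\rangle,\qquad
\frac{E(t+h)-E(t)}{h}\ge\Big\langle\frac1h\int_t^{t+h}A(s)\,ds,\;q(t)\Big\rangle .
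\]
Multiply both inequalities by a non-negative $\zeta\in C_c^\infty(0,T)$, integrate in $t$, and move the difference quotients onto $\zeta$. Both left sides tend to $-\int_0^T\zeta'E\,dt$. The averages of $A$ tend to $A$ in $L^2_{\mathrm{loc}}(0,T;V^*)$. Hence
\[
\liminf_{h\to0}\int_0^T\zeta\langle A_h,q_h\rangle\,dt\ \ge\ -\int_0^T\zeta'E\,dt\ \ge\ \int_0^T\zeta\langle A,q\rangle\,dt .
\]
Insert \eqref{A} on the left and \eqref{Alim} on the right. Since $\ioT\zeta r_hq_h\,dxdt\to\ioT\zeta Rq\,dxdt$ by \eqref{q} and \eqref{r}, what remains is
\[
\limsup_{h\to0}\ioT\zeta|\nabla q_h|^2dxdt\le\ioT\zeta|\nabla q|^2dxdt .
\]
Combined with the weak convergence in \eqref{q}, this gives $\ioT\zeta|\nabla q_h-\nabla q|^2dxdt\to0$. Choose $\zeta=1$ on $[\tau,T-\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Property (D1) and the bound $w\le w_p$ follow from \eqref{u}, Lemma \ref{dens} and \eqref{q}, because $z=w^{\frac{\gamma+1}{2}}$ equals $\sqrt{q/\kappa}$. The chain rule for $q=\kappa z^2$ and $w^\gamma=z^{\frac{2\gamma}{\gamma+1}}$ gives $\nabla q=2\kappa z\nabla z=\mu w\nabla w^\gamma$. So, by Lemma \ref{grad},
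\[
\eta_{i,h}\nabla q_h\rightharpoonup\eta_i\nabla q=\mu u_i\nabla w^\gamma\qquad\text{weakly in }L^2(\Omega\times(\tau,T-\tau))
\]
for every $\tau\in(0,T/2)$. Using this and \eqref{r} in \eqref{Ai}, we obtain
\[
\langle\pt u_i,\vp\rangle=\langle A_i,\vp\rangle=\io(R_i\vp-\mu u_i\nabla w^\gamma\cdot\nabla\vp)\,dx\qquad\text{for a.e.\ $t$ and all }\vp\in V.
\]
Take $\vp=\vp(\cdot,t)$ with $\vp$ smooth on $\overline{\ot}$, and integrate by parts in $t$. Since $u_i(0)=u_i^{(0)}$ by \eqref{u}, the result is (D2).
\end{proof}

We close by noting that the same scheme yields the whole-space corollary of \cite{PX}, again without Sobolev regularity of the data.

\begin{corollary}
Suppose that \textup{(H1)--(H3)} hold with $\Omega=\RN$, and that $\mu=\nu$. Then there are $u_1,u_2\ge0$ with $w\le w_p$ and $w^{\frac{\gamma+1}{2}}\in L^2(0,T;W^{1,2}_{\mathrm{loc}}(\RN))$ that satisfy the identity in \textup{(D2)}, without its last term, for all $\vp\in C_c^\infty(\RN\times[0,T))$.
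\end{corollary}

\begin{proof}
Solve \eqref{scheme} on the ball $\{|x|<1/h\}$. The pointwise bounds in \eqref{bounds} do not depend on the domain. Fix a non-negative $\chi\in C_c^\infty(\RN)$, let $\Omega$ now denote a ball containing its support, and take $h$ so small that $\Omega\subset\{|x|<1/h\}$. We localize the three lemmas of this section.

In Lemma \ref{est}, test with $\chi^2\ln(q_h+h)$. The one new term satisfies
\[
\big|2\chi\ln(q_h+h)\nabla q_h\cdot\nabla\chi\big|\le\frac{\chi^2|\nabla q_h|^2}{2(q_h+h)}+2(q_h+h)\ln^2(q_h+h)\,|\nabla\chi|^2 .
\]
The first summand is absorbed and the second is bounded. As $\chi$ is arbitrary, Lemma \ref{est} holds on every ball.

Consequently $\chi A_{i,h}$ is bounded in $L^2(0,T;V^*)$, by \eqref{Ai} with the test function $\chi\vp$. Repeat \eqref{u} and the proof of Lemma \ref{dens} for $\chi u_{i,h}$, with a factor $\chi$ in each term of \eqref{cauchy}. A diagonal argument over a sequence of cut-off functions then gives Lemma \ref{dens}, \eqref{q} and \eqref{r} on every ball, and \eqref{Alim} for compactly supported $\vp$.

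In Lemma \ref{grad}, replace $\Psi$ by $\chi\Psi$ in $E_h$ and $E$, and test with $\chi q_h$ and $\chi q$. The one new term is $\ioT\zeta q_h\nabla q_h\cdot\nabla\chi\,dxdt$, and by \eqref{q} it converges to the corresponding term for $q$. Thus $\nabla q_h\to\nabla q$ in $L^2_{\mathrm{loc}}(\RN\times(0,T))$. The proof of Theorem \ref{main} now applies to compactly supported test functions.
\end{proof}

\end{document}
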